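\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GLS}{\mathrm{GLS}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HCI}{\mathrm{HCI}}
\newcommand{\HCE}{\mathrm{HCE}}
\newcommand{\HCB}{\mathrm{HCB}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Prov}{\mathrm{Pr}}
\newcommand{\sI}{\mathsf I}
\newcommand{\sE}{\mathsf E}
\newcommand{\sB}{\mathsf B}
\newcommand{\J}{\mathfrak J}
\newcommand{\pand}{\curlywedge}
\newcommand{\por}{\curlyvee}
\newcommand{\pneg}{{\sim}}
\newcommand{\bang}{{!}}
\newcommand{\quest}{{?}}

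\title{Short proofs of soundness and of the fragment theorems\\
for the logic of problems and propositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Onoprienko and Vereshchagin gave three realizability semantics for the
language of problems and propositions, with a sound calculus for each. They
showed that the valid positive problems are exactly the intuitionistic ones,
and that the valid modality-free problems lie strictly between intuitionistic
logic and the logic of weak excluded middle. We give shorter proofs of these
results. For soundness, one search program solves the axioms that ask for a
proof, including the constructive L\"ob scheme. For the modality-free
fragment, one induction turns a finite Kripke countermodel into a refuting
interpretation by finite sets. It replaces Medvedev's criterion, Yankov's
criterion and the construction refuting critical implications. We also
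identify the propositional fragments of the calculi with $\GL$ and $\GLS$
without using arithmetic.
\end{abstract}

\section{Introduction}

The reading of intuitionistic formulas as \emph{problems} is due to
Kolmogorov~\cite{Kolm}. Melikhov's logic $\HC$~\cite{Mel} puts problems next
to classical propositions and links them by two operators: $\bang A$ asks for
a proof of $A$, and $\quest\varphi$ says that $\varphi$ can be solved.
Recently Onoprienko and Vereshchagin~\cite{OV} interpreted this language by
means of Kleene realizability~\cite{Kleene} and formal provability. They
obtained three semantics $\sI,\sE,\sB$ and three calculi $\HCI,\HCE,\HCB$.

Two theorems carry the weight of their paper. The first is that the calculi
are sound \cite[Theorem~15]{OV}. The second is that a positive problem is
valid exactly when it is intuitionistically derivable; this also locates the
whole modality-free fragment \cite[Theorem~32, Corollary~33]{OV}. We reprove
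both in full, for all three semantics (Theorems~\ref{th:sound}
and~\ref{th:pos}, Corollary~\ref{cor:sandwich}). No lemma of~\cite{OV} is
used.

The proof of soundness rests on the observation that an object which is
known to exist, and can be recognized, need not be constructed: it can be
searched for. We search once to make the solution depend computably on the
interpretation, and once more to produce the proofs requested by the axioms.

For the second theorem we give every world of a Kripke model two
\emph{tokens}, and forbid at most one token in the whole model. A program
does not know which one is forbidden. It can nevertheless test an implication
at a world by trying both tokens of that world in parallel. Such tests
convert any solution of a refuted formula into a nonempty set of permitted
tokens, and diagonalization forbids one of them.

The propositional fragments of $\HCI$ and $\HCE$ are also determined
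in~\cite{OV}. We obtain them by a syntactic argument
(Theorem~\ref{th:gl}). Their completeness for the semantics is a restatement
of Solovay's theorem~\cite{Sol}. For that step (Corollary~\ref{cor:sol}) we
cite Solovay, as~\cite{OV} does, and claim no simplification of his proof.

\paragraph{The place of these proofs among earlier ones.}
Results on positive fragments of logics of problems go back to
Medvedev~\cite{Med}; for realizability see Plisko's survey~\cite{Plisko}.
The proofs known to us have two stages. An underivable positive formula is
first reduced to a \emph{critical implication}, and critical implications are
then refuted. In~\cite{OV} the second stage is quoted from~\cite{VSSCh}, and
Yankov's theorem~\cite{Yankov} supplies the upper bound for formulas with
negation. Our argument has one stage and covers negation as well. The ideas
borrowed from earlier work are listed in \S\ref{sec:compare}.

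Sections \ref{sec:lang}--\ref{sec:sem} fix the setting, which is that
of~\cite{OV}. The proofs are in \S\ref{sec:calc}; the new construction is
Lemma~\ref{lem:cert} in \S\ref{sec:free}.

\section{Language and notation}\label{sec:lang}

Propositions $A,B$ and problems $\varphi,\psi,\chi,\theta$ are generated by
\[
\begin{aligned}
A&::=A_i\mid\bot\mid A\wedge A\mid A\vee A\mid A\supset A\mid\quest\varphi,\\
\varphi&::=\alpha_i\mid\varnothing\mid\varphi\pand\varphi\mid
\varphi\por\varphi\mid\varphi\to\varphi\mid\bang A.
\end{aligned}
\]
We put $\pneg\varphi:=\varphi\to\varnothing$ and $\square A:=\quest\bang A$.
The signs $\neg$, $\equiv$ (propositions) and $\leftrightarrow$ (problems)
are the usual abbreviations. A \emph{$\Sigma$-problem}, always written
$\sigma$, is built by $\pand,\por$ from $\varnothing$ and problems $\bang A$.

For the semantics $\sB$ the language also has formulas $\Pi\alpha\,\varphi$
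and $\Pi\alpha\,A$. There $\Pi\alpha$ binds $\alpha$, and $\bang$ binds all
problem variables in its scope.

\section{Arithmetical preliminaries}\label{sec:arith}

Let $U_0,U_1,\dots$ be the standard numbering of partial computable
functions and $c$ the standard pairing bijection. Their elementary
properties, including the $s$-$m$-$n$ theorem, are provable in $\PA$. We call
$i$ the \emph{tag} of $c(i,u)$. An expression $F(U_n(v))$ asserts that
$U_n(v)$ is defined and satisfies $F$. We omit the signs for numerals and
G\"odel numbers.

Let $T$ be $\PA$ or $\ZF$, with its standard proof predicate $\Prf$, and put
$\Prov(s):=\exists x\,\Prf(x,s)$. We use the diagonal lemma, the provability
in $\PA$ of true $\Sigma_1$-sentences, and the derivability conditions in the
following form (see~\cite{Boolos}).
\begin{itemize}
\item[(P1)] If $T\vdash s_1\wedge\dots\wedge s_k\supset s$ for sentences
$s_i,s$, then\\
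$\PA\vdash\Prov(s_1)\wedge\dots\wedge\Prov(s_k)\supset\Prov(s)$.
\item[(P2)] $\PA\vdash s\supset\Prov(s)$ for every arithmetical
$\Sigma_1$-sentence $s$.
\end{itemize}

\section{Interpretations and validity}\label{sec:sem}

In $\sI$ and $\sE$ we take $T=\PA$. An \emph{interpretation} $*$ gives an
arithmetical sentence $A_i^*$ for each $A_i$ and an arithmetical formula
$\alpha^*(x)$ for each $\alpha$. In $\sB$ we take $T=\ZF$. There $*$ gives
only sentences $A_i^*$ of set theory, while $\alpha^*(x)$ is always
$x\in X_\alpha$, with $X_\alpha$ a variable for subsets of $\omega$.

The translation commutes with $\bot,\wedge,\vee,\supset$ and turns
$\Pi\alpha$ into $\forall X_\alpha$. Write $\overline A$ for the universal
closure of $A^*$; in $\sI$ and $\sE$ it is $A^*$ itself. The other clauses
are
\[
\begin{aligned}
(\quest\varphi)^*&:=\exists x\,\varphi^*(x),\qquad
\varnothing^*(x):=\bot,\qquad (\bang A)^*(x):=\Prf(x,\overline A),\\
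(\varphi\pand\psi)^*(x)&:=\exists u,v\,
 (x=c(u,v)\wedge\varphi^*(u)\wedge\psi^*(v)),\\
(\varphi\por\psi)^*(x)&:=\exists u\,
 \bigl((x=c(0,u)\wedge\varphi^*(u))\vee(x=c(1,u)\wedge\psi^*(u))\bigr),\\
(\varphi\to\psi)^*(x)&:=\forall v\,(\varphi^*(v)\supset\psi^*(U_x(v))).
\end{aligned}
\]
Numbers satisfying $\varphi^*$ are \emph{solutions} of $\varphi$. Note that
$(\square A)^*=\Prov(\overline A)$. Note also that every number solves
$\pneg\varphi$ if $\varphi$ has no solution, and none does otherwise.

\begin{definition}[validity]
The \emph{external theory} is $\PA$ for $\sI$, true arithmetic for $\sE$, and
$\ZF$ for $\sB$. A proposition $A$ is \emph{valid} if the external theory
proves $A^*$ for every $*$. A problem $\varphi$ is \emph{valid} if there is a
total computable $S$ such that the external theory proves $\varphi^*(S(*))$
for every $*$. The input of $S$ is the finite list of formulas that $*$ gives
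for the variables of $\varphi$. Free set variables are read universally.
\end{definition}

Clearly $\sI$-validity implies $\sE$-validity. As in~\cite{OV}, claims of
non-validity in $\sB$ assume that $\ZF$ is consistent.

\section{Calculi}\label{sec:calc}

\subsection{The three calculi}

The axioms of $\HCI$ are the classical tautologies (A1) for propositions, the
axioms (A2) of intuitionistic logic $\Int$ for problems, and
\[
\begin{array}{ll}
\text{(A3)}&\bang(A\supset B)\to(\bang A\to\bang B),\\
\text{(A4)}&\quest(\varphi\to\psi)\equiv(\quest\varphi\supset\quest\psi),\quad
 \quest(\varphi\pand\psi)\equiv(\quest\varphi\wedge\quest\psi),\\
 &\quest(\varphi\por\psi)\equiv(\quest\varphi\vee\quest\psi),\quad
 \quest\varnothing\equiv\bot,\\
\text{(A5)}&\sigma\to\bang\quest\sigma,\\
\text{(A6)}&\bang(\square A\supset A)\to\bang A,\\
\text{(A7)}&\pneg\pneg\sigma\to\sigma.
\end{array}
\]
Its rules are (MP) in both sorts, (AtoP) $A/\bang A$, and (PtoA)
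$\varphi/\quest\varphi$.

The calculus $\HCE$ has only the rules (MP) and (PtoA). Its axioms are the
theorems of $\HCI$ and
\[
\text{(A8)}\ \ \square A\supset A,\qquad
\text{(A9)}\ \ \bang\quest\varphi\to\pneg\pneg\varphi.
\]

The calculus $\HCB$ has the schemes and rules of $\HCI$ in the language with
$\Pi$, together with
\[
\begin{array}{ll}
(\Pi\mathrm E)&\Pi\alpha\,\varphi\to\varphi[\theta/\alpha],\quad
 \Pi\alpha\,A\supset A[\theta/\alpha]\quad(\theta\text{ free for }\alpha),\\
(\Pi\por)&\Pi\alpha(\varphi\por\psi)\to
 \Pi\alpha\,\varphi\por\Pi\alpha\,\psi,\\
(\Pi\bang)&\bang A\leftrightarrow\bang\Pi\alpha\,A.
\end{array}
\]
It also has Bernays' rules $\varphi\to\psi\,/\,\varphi\to\Pi\alpha\,\psi$ and
$A\supset B\,/\,A\supset\Pi\alpha\,B$, where $\alpha$ is not free in
$\varphi$, respectively $A$.

\subsection{Soundness of the calculi}\label{sec:sound}

We verify problems in an auxiliary theory $V$, and propositions in a theory
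$V^+$:
\[
\begin{array}{c|ccc}
 &\sI&\sE&\sB\\\hline
V&\PA&\PA+\mathrm{Rfn}&\mathrm Z_2\\
V^+&\PA&\PA+\mathrm{Rfn}&\ZF
\end{array}
\]
Here $\mathrm{Rfn}$ consists of all arithmetical sentences
$\Prov(s)\supset s$, and $\mathrm Z_2$ is second-order arithmetic with full
comprehension, regarded as a part of $\ZF$. In $\sB$ the translation of a
problem belongs to the language of $\mathrm Z_2$, because propositions enter
it only through their G\"odel numbers. In each case $V$ is computably
enumerable, its theorems are true, $\PA\subseteq V\subseteq V^+$, and $V^+$
is contained in the external theory.

Under a given interpretation, call $\varphi$ \emph{solved} if
$V\vdash\varphi^*(n)$ for some number $n$, and call $A$ \emph{proved} if
$V^+\vdash A^*$.

\begin{lemma}[search for a solution]\label{lem:uniform}
A problem solved under every interpretation is valid.
\end{lemma}

\begin{proof}
Given $*$, enumerate the theorems of $V$ until one of the form
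$\varphi^*(n)$ appears, and put $S(*):=n$. On inputs that do not describe an
interpretation put $S:=0$.
\end{proof}

\begin{lemma}[search for a witness]\label{lem:search}
Let $\sigma$ be a $\Sigma$-problem. If
$V\vdash(\quest\varphi)^*\supset(\quest\sigma)^*$, then $\varphi\to\sigma$ is
solved.
\end{lemma}

\begin{proof}
The formula $\sigma^*(x)$ has no set variables and is equivalent in $\PA$ to
$\exists y\,\delta(x,y)$ with $\delta$ bounded. Let the program $n$ ignore
its input, look for a pair with $\delta(x,y)$, and output $x$. Then $\PA$
proves $\exists x\,\sigma^*(x)\supset\sigma^*(U_n(v))$. By hypothesis $V$
proves $\varphi^*(v)\supset\exists x\,\sigma^*(x)$.
\end{proof}

\begin{theorem}[soundness]\label{th:sound}
The theorems of $\HCI$, $\HCE$ and $\HCB$ are valid in $\sI$, $\sE$ and
$\sB$, respectively.
\end{theorem}

\begin{proof}
Fix an interpretation. By Lemma~\ref{lem:uniform} it suffices to show, by
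induction on the derivation, that derivable problems are solved and derivable
propositions are proved. For $\sE$, the axioms inherited from $\HCI$ are
covered by the case $\sI$.

(1) \emph{Rules.} For propositions, (MP) and Bernays' rule translate into
rules of predicate logic. Suppose that $V$ proves $\varphi^*(m)$ and
$(\varphi\to\psi)^*(n)$. Then it proves $\psi^*(U_n(m))$. As $V$ is true,
$U_n(m)$ has a value $k$. This is provable in $\PA$, so $V\vdash\psi^*(k)$.
Bernays' rule for problems keeps the same solution, since neither
$\varphi^*$ nor $U_n(v)$ depends on $X_\alpha$. The rule (PtoA) is
$\exists$-introduction. The rule (AtoP) occurs only when $V^+=T$; if $n$ is a
proof of $\overline A$ in $T$, then $\PA\vdash\Prf(n,\overline A)$.

(2) \emph{Logical axioms.} Instances of (A1) translate into tautologies. The
axioms (A2) are solved by Kleene's programs: the combinators $\mathsf K$ and
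$\mathsf S$, pairing, projections, injections, case distinction on the tag,
and any program for $\varnothing\to\varphi$. Hence all instances of theorems
of $\Int$ are solved. In (A4) only
$(\quest\varphi\supset\quest\psi)\supset\quest(\varphi\to\psi)$ is not
immediate from the translation. Argue in $V$: if $\varphi$ has no solution,
any program solves $\varphi\to\psi$; if $v$ solves $\psi$, the program with
constant value $v$ does.

The identity program solves $(\Pi\por)$, because a number determines its tag
and its second component independently of $X_\alpha$. It also solves
$(\Pi\mathrm E)$. Indeed, no free occurrence of $\alpha$ is under $\bang$, so
substituting $\theta$ for $\alpha$ amounts to instantiating $X_\alpha$ by
$\{x:\theta^*(x)\}$. This set exists by comprehension. The same instantiation
proves $(\Pi\mathrm E)$ for propositions.

(3) \emph{The remaining axioms of $\HCI$ and $\HCB$.} Up to intuitionistic
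logic, each consists of implications ending in a $\Sigma$-problem; for (A3)
take $\bang(A\supset B)\pand\bang A\to\bang B$. By Lemma~\ref{lem:search} we
need only the following theorems of $V$:
\[
\begin{array}{lll}
\text{(A3)}&\Prov(\overline{A\supset B})\wedge\Prov(\overline A)
 \supset\Prov(\overline B)&\text{by (P1)};\\
\text{(A5)}&(\quest\sigma)^*\supset\Prov((\quest\sigma)^*)&\text{by (P2)};\\
\text{(A7)}&(\quest\pneg\pneg\sigma)^*\supset(\quest\sigma)^*
 &\text{by (A4), checked above};\\
(\Pi\bang)&\Prov(\overline A)\equiv\Prov(\overline{\Pi\alpha\,A})
 &\text{by (P1)};\\
\text{(A6)}&\Prov(\overline{\square A\supset A})\supset\Prov(\overline A).&
\end{array}
\]
The last line is L\"ob's theorem~\cite{Lob}, whose usual proof is short. Put
$s:=\overline A$. The sentence $\overline{\square A\supset A}$ is logically
equivalent to $\Prov(s)\supset s$. Choose $p$ with
$T\vdash p\equiv(\Prov(p)\supset s)$. By (P1), $\PA$ proves
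$\Prov(p)\wedge\Prov(\Prov(p))\supset\Prov(s)$, and hence by (P2) it proves
$\Prov(p)\supset\Prov(s)$. Therefore
$T\vdash\overline{\square A\supset A}\supset p$. By (P1) again,
$\PA\vdash\Prov(\overline{\square A\supset A})\supset\Prov(p)$, and the last
line follows.

(4) \emph{The axioms of $\HCE$.} The translation of (A8) belongs to
$\mathrm{Rfn}$. Any total program solves (A9): if $\bang\quest\varphi$ has a
solution, then by $\mathrm{Rfn}$ so does $\varphi$, and every number solves
$\pneg\pneg\varphi$.
\end{proof}

\begin{remark}[why $\mathrm Z_2$]
In the step (MP), a provably convergent computation has to converge. With
$V=\ZF$ we would have to assume this. If $\ZF$ were consistent but proved its
own inconsistency, then $\pneg\pneg\bang\bot$ and
$\pneg\pneg\bang\bot\to\bang\bot$ would be $\sB$-valid, while $\bang\bot$
would not. So the closure of $\sB$-validity under (MP) in
\cite[Lemma~4]{OV} should be read with $\Sigma_1$-soundness of $\ZF$ as a
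hypothesis. Our proof needs only the truth of $\mathrm Z_2$, which is a
theorem of $\ZF$.
\end{remark}

\subsection{Completeness on the propositional side}

In this subsection formulas do not contain $\Pi$. The logic $\GL$ has the
tautologies and the axioms
\[
\square(M\supset N)\supset(\square M\supset\square N),\qquad
\square M\supset\square\square M,\qquad
\square(\square M\supset M)\supset\square M,
\]
with the rules (MP) and $M/\square M$. The logic $\GLS$ is the closure under
(MP) of $\GL$ and all formulas $\square M\supset M$. We take the propositions
$A_i$ and $\quest\alpha$ as the atoms of this modal language. To a formula of
either sort assign a modal formula by
\[
A_i^\circ:=A_i,\quad \alpha^\circ:=\quest\alpha,\quad
\bot^\circ=\varnothing^\circ:=\bot,\quad
(\quest\varphi)^\circ:=\varphi^\circ,\quad
(\bang A)^\circ:=\square A^\circ,
\]
reading the binary connectives of both sorts classically. For propositions
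this is the normal form of~\cite{OV}.

\begin{theorem}[derivable propositions]\label{th:gl}
For every proposition $A$ we have $\HCI\vdash A\equiv A^\circ$, and
\[
\HCI\vdash A\iff\GL\vdash A^\circ,\qquad
\HCE\vdash A\iff\GLS\vdash A^\circ.
\]
\end{theorem}

\begin{proof}
Apply $^\circ$ to a derivation. The axioms (A1), (A2), (A4), (A7) become
tautologies, and (A3), (A6) become axioms of $\GL$. The axiom (A5) becomes
$\sigma^\circ\supset\square\sigma^\circ$. This is a theorem of $\GL$ by
induction on $\sigma$, since $\sigma^\circ$ is built by $\wedge,\vee$ from
$\bot$ and boxed formulas. The axioms (A8), (A9) become reflection, up to a
double negation. The rule (AtoP) becomes $M/\square M$, and (PtoA) becomes a
repetition. This gives both implications from left to right.

Conversely, (PtoA) and (A4) lead from $\varphi\to\psi$ to
$\quest\varphi\supset\quest\psi$. In this way (A3), (A5) for
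$\sigma=\bang M$, and (A6) yield the three axioms of $\GL$. Also (AtoP) and
(PtoA) yield $M/\square M$. So $\HCI$ contains $\GL$, and by (A8) $\HCE$
contains $\GLS$. In particular $\square$ respects equivalence derivable in
$\HCI$. A simultaneous induction using (A4) now derives $A\equiv A^\circ$ and
$\quest\varphi\equiv\varphi^\circ$, which completes the proof.
\end{proof}

A \emph{realization} of a modal formula replaces its atoms by arithmetical
sentences and $\square$ by $\Prov$. Solovay's theorems~\cite{Sol} state the
following. If $\GL\nvdash M$, some realization of $M$ is unprovable in $T$
(for $T=\ZF$, assuming $\Sigma_1$-soundness). If $\GLS\nvdash M$, some
realization of $M$ for $T=\PA$ is false.

\begin{corollary}[valid propositions]\label{cor:sol}
A proposition $A$ is $\sI$-valid iff $\HCI\vdash A$, and $\sE$-valid iff
$\HCE\vdash A$. Suppose that $\ZF$ is $\Sigma_1$-sound and that no atom
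$\quest\alpha$ of $A^\circ$ is under $\square$. Then $A$ is $\sB$-valid iff
$\HCB\vdash A$ iff $\GL\vdash A^\circ$.
\end{corollary}

\begin{proof}
By Theorems~\ref{th:sound} and~\ref{th:gl}, we only have to show that
$A^\circ$ is not valid when it lies outside $\GL$ (outside $\GLS$, for
$\sE$). Take Solovay's realization, and let $s_\alpha$ be its value on
$\quest\alpha$. Interpret the $A_i$ as the realization does. In $\sI$ and
$\sE$ put $\alpha^*(x):=s_\alpha$; in $\sB$ instantiate $X_\alpha$ by
$\{x\in\omega:s_\alpha\}$. The resulting sentence is equivalent in $T$ to the
realization of $A^\circ$.
\end{proof}

\subsection{Modality-free valid problems}\label{sec:free}

From now on problems are built from variables and $\varnothing$ by
$\pand,\por,\to$. Those without $\varnothing$ are \emph{positive}. Let
$\mathcal L_Z$ be the set of such problems valid in the semantics $Z$, and
let $\J:=\Int+(\pneg\alpha\por\pneg\pneg\alpha)$. The only result about
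$\Int$ needed for Theorem~\ref{th:pos} is its completeness for finite Kripke
models~\cite[Ch.~2]{CZ}: an underivable formula fails at the least element of
some finite model.

\subsubsection{Certificates}

Fix a finite Kripke model $K$ with a least element $r$ and a greatest element
$\top$.

\begin{definition}[tokens, certificates, levels]
Each world $w$ has two \emph{tokens}, $w^0$ and $w^1$. A \emph{certificate}
is a set of tokens. Tokens and certificates are coded by numbers. The
\emph{level} $h(C)$ of a certificate is $r$ if $C$ is empty. Otherwise it is
the greatest of the worlds occurring in $C$ if these form a chain, and $\top$
if they do not.
\end{definition}

Evidently $h(\{w^b\})=w$, and $C\subseteq D$ implies $h(C)\le h(D)$.
Moreover,
\begin{equation}\label{eq:level}
h(C)\le w\quad\Longrightarrow\quad h(C\cup\{w^0,w^1\})\le w.
\end{equation}
For $w=\top$ this is trivial. For $w\ne\top$ the worlds of $C$ form a chain
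below $w$, and they still do after $w$ is added.

Let $t$ be a token, thought of as \emph{forbidden}, or a blank symbol, which
forbids nothing. Put
\[
[\psi]_t:=\{C:\ h(C)\Vdash\psi\text{ and }t\notin C\}.
\]
Let $|\psi|_t$ be the set of solutions of $\psi$ when each variable $\alpha$
has the set of solutions $[\alpha]_t$.

\begin{lemma}[solutions and certificates are interchangeable]\label{lem:cert}
For every $\psi$ there are partial computable functions $f_\psi,g_\psi$,
independent of $t$, such that for every $t$ the function $f_\psi$ maps all of
$[\psi]_t$ into $|\psi|_t$, and $g_\psi$ maps all of $|\psi|_t$ into
$[\psi]_t$.
\end{lemma}

\begin{proof}
Induction on the formula. For a variable or $\varnothing$ the two sets
coincide, and we take the identity. For conjunction and disjunction put
\[
\begin{aligned}
f_{\psi\pand\chi}(C)&:=c(f_\psi(C),f_\chi(C)),&
g_{\psi\pand\chi}(c(u,v))&:=g_\psi(u)\cup g_\chi(v),\\
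f_{\psi\por\chi}(C)&:=\begin{cases}
 c(0,f_\psi(C))&\text{if }h(C)\Vdash\psi,\\
 c(1,f_\chi(C))&\text{otherwise},\end{cases}&
g_{\psi\por\chi}(c(i,u))&:=\begin{cases}
 g_\psi(u)&\text{if }i=0,\\ g_\chi(u)&\text{otherwise}.\end{cases}
\end{aligned}
\]
These work because $h$ and forcing are monotone.

Let $f_{\psi\to\chi}(C)$ be an index of $u\mapsto f_\chi(C\cup g_\psi(u))$.
If $C\in[\psi\to\chi]_t$ and $u\in|\psi|_t$, then $C\cup g_\psi(u)$ omits
$t$. Its level forces both $\psi\to\chi$ and $\psi$, so it lies in
$[\chi]_t$, as required.

It remains to compute $g_{\psi\to\chi}(e)$. Let
$F:=g_\chi\circ U_e\circ f_\psi$. For each world $w\Vdash\psi$, run $F$ on
$\{w^0\}$ and on $\{w^1\}$ in parallel. Let $D_w$ be the first output that is
a certificate whose level forces $\chi$. Return
\[
C:=\bigcup_{w\Vdash\psi}\bigl(D_w\setminus\{w^0,w^1\}\bigr).
\]
Suppose that $e\in|\psi\to\chi|_t$, so that $F$ maps $[\psi]_t$ into
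$[\chi]_t$. We check three things.

\emph{The computation halts.} At most one token is forbidden. So for each
$w\Vdash\psi$ at least one of the two inputs lies in $[\psi]_t$, and on it
$F$ gives an output of the required kind.

\emph{The result omits $t$.} If $t$ is a token of $w$, it has been deleted
from $D_w$. If not, both inputs lie in $[\psi]_t$, so $D_w\in[\chi]_t$
whichever run produced it.

\emph{Its level forces $\psi\to\chi$.} Let $w\ge h(C)$ and $w\Vdash\psi$.
Since $D_w\subseteq C\cup\{w^0,w^1\}$, \eqref{eq:level} gives $h(D_w)\le w$.
As $h(D_w)\Vdash\chi$, we get $w\Vdash\chi$.
\end{proof}

\begin{lemma}[diagonalization]\label{lem:diag}
If $r\nVdash\varphi$, then $\varphi$ is valid in none of the three semantics.
\end{lemma}

\begin{proof}
The empty certificate has level $r$, so all certificates in $[\varphi]_t$ are
nonempty.

\emph{The semantics $\sE$, and hence $\sI$.} Let $t(j)$ be $U_j(j)$ if this
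value is defined and is a token, and blank otherwise. Let $*_j$ interpret
each $\alpha$ by the arithmetical formula
\[
\text{``$x$ is a certificate, $h(x)\Vdash\alpha$, and no token in $x$ is the
value of $U_j(j)$''}.
\]
This formula is computed from $j$ and defines $[\alpha]_{t(j)}$. Suppose that
$S$ witnesses the validity of $\varphi$, and let $k$ be an index of the
partial function
\[
j\ \mapsto\ \text{the least token in }g_\varphi(S(*_j)).
\]
By Lemma~\ref{lem:cert}, $C:=g_\varphi(S(*_k))$ is defined and lies in
$[\varphi]_{t(k)}$. So $C$ is nonempty and omits $t(k)$. But $t(k)=U_k(k)$ is
the least token in $C$, a contradiction.

\emph{The semantics $\sB$.} Here $S$ receives the empty list and returns one
number $e$. Validity means that $\ZF$ proves $\varphi^*(e)$ for all sets
$X_\alpha$; in particular it proves $e\in|\varphi|_t$ for every $t$. The proof
of Lemma~\ref{lem:cert} is a proof in $\ZF$. So $\ZF$ proves that
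$g_\varphi(e)$ is a nonempty certificate which omits every token, and $\ZF$
is inconsistent.
\end{proof}

\subsubsection{The positive fragment and the two bounds}

\begin{theorem}[the positive fragment and the upper bound]\label{th:pos}
In each of the three semantics $Z$, a positive problem is valid iff it is
derivable in $\Int$. Moreover, $\Int\subseteq\mathcal L_Z\subseteq\J$.
\end{theorem}

\begin{proof}
Theorems of $\Int$ are valid by Theorem~\ref{th:sound}. For the other claims
it suffices, by Lemma~\ref{lem:diag}, to find a finite countermodel with a
greatest element.

Let $\varphi$ be positive and underivable. To a finite countermodel add a
greatest world at which all variables are true. This world forces every
positive formula, so the forcing of positive formulas at the old worlds does
not change.

Let $\varphi\notin\J$, with variables $\alpha_1,\dots,\alpha_n$. Then
$\varphi$ does not follow in $\Int$ from the formulas
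$\pneg\alpha_i\por\pneg\pneg\alpha_i$. So there is a finite model whose least
element forces these formulas but not $\varphi$. All its maximal worlds agree
on $\alpha_1,\dots,\alpha_n$. Merging them into one world preserves the
forcing of formulas in these variables and creates a greatest element.
\end{proof}

For completeness we add the two familiar examples which make the bounds
strict. They are the ones used in~\cite{OV}.

\begin{corollary}\label{cor:sandwich}
$\Int\subsetneq\mathcal L_Z\subsetneq\J$ for each of the three semantics.
\end{corollary}

\begin{proof}
A solution of $\pneg\alpha\por\pneg\pneg\alpha$ has tag $0$ exactly when
$\alpha$ has no solution. In $\sB$ no single number serves both
$X_\alpha=\varnothing$ and $X_\alpha=\omega$. In $\sE$ and $\sI$ let $*_j$
interpret $\alpha$ by ``$U_j(j)=0$''. Given $S$, let $k$ be an index of the
function sending $j$ to the tag of $S(*_j)$. Then $S(*_k)$ has tag $0$
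exactly when $\alpha$ does have a solution under $*_k$. So this member of
$\J$ is not valid.

Put $\varphi:=\pneg\beta\por\pneg\gamma$ and
$\psi:=\pneg\pneg\varphi\por\pneg\varphi$. Rose~\cite{Rose} showed that
$((\pneg\pneg\varphi\to\varphi)\to\psi)\to\psi$ is not derivable in $\Int$.
It is solved as follows. Given a solution of the premise, run it in parallel
on the programs with constant values $c(0,0)$ and $c(1,0)$. Output $c(0,0)$
as soon as one run returns tag $0$, and $c(1,0)$ if both return tag $1$. If
$\varphi$ has no solution, both programs solve $\pneg\pneg\varphi\to\varphi$,
and both runs return tag $1$. If $\varphi$ has a solution, at least one of
the programs solves $\pneg\pneg\varphi\to\varphi$, and its run returns
tag $0$. Either way the output solves $\psi$. This argument can be carried
out in $V$, so Rose's formula is valid.
\end{proof}

\section{Comparison with earlier proofs}\label{sec:compare}

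\emph{Soundness.} In~\cite{OV} the dependence of solutions on the
interpretation is followed through every axiom and rule. The scheme (A6) is
obtained from a formal derivation in a subcalculus, which needs lemmas on
deduction, transfer of derivations, replacement and the laws of $\Pi$.
Lemmas~\ref{lem:uniform} and~\ref{lem:search} make all of this unnecessary
for soundness. That derivation keeps its other use in~\cite{OV}, the
incompatibility of $\HC$ with fixed points.

Lemma~\ref{lem:search} is the standard realization of Markov's principle.
Search is already used in~\cite{OV} for (A5), (A7) and (AtoP); we apply it
throughout. In the logic of proofs, Nogina~\cite{Nogina} likewise obtains an
explicit L\"ob principle from the ordinary one.

\emph{The modality-free fragment.} The proof in~\cite{OV} quotes three
substantial results: the criteria of Medvedev~\cite{Med} and
Yankov~\cite{Yankov}, and a stage-by-stage construction with a counting
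argument from~\cite{VSSCh}. It then applies a simultaneous fixed-point lemma.
Here Lemmas~\ref{lem:cert} and~\ref{lem:diag} replace all four. The refuting
sets are finite, and no fixed-point theorem is needed.

Several ingredients have precedents. Refutation by finite problems is
Medvedev's idea. Defeating a program by removing its answer from a set of
solutions occurs in~\cite{VSSCh} and in \cite[Proposition~17]{OV}. We know
the refutations of critical implications by Medvedev and Plisko only at
second hand, so we claim no priority for the test on two inputs by itself.
The map $h$ is a p-morphism from a Boolean cube onto $K$; the representation
of finite frames with a greatest element by Boolean frames goes back to
Maksimova, Skvortsov and Shehtman~\cite{MSS}. The simultaneous definition of
$f_\psi$ and $g_\psi$ follows the pattern of normalization by
evaluation~\cite{BS}. What we have not seen before is the direct simulation
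of a Kripke model in Lemma~\ref{lem:cert}.

\section{An open question}

Lemma~\ref{lem:diag} says that all of $\mathcal L_Z$ holds on every finite
rooted frame with a greatest element. The greatest element cannot simply be
dropped, since Rose's formula is valid and has a finite countermodel. On
which other finite frames does $\mathcal L_Z$ hold, and can certificates be
found for them?

\begin{thebibliography}{99}

\bibitem{Kolm} A.~Kolmogoroff. Zur Deutung der intuitionistischen Logik.
\emph{Math. Z.} 35 (1932), 58--65.

\bibitem{Mel} S.\,A.~Melikhov. A Galois connection between classical and
intuitionistic logics. I: Syntax. arXiv:1312.2575.

\bibitem{OV} A.~Onoprienko, N.~Vereshchagin. Arithmetical and set-theoretic
semantics of the logic of problems and propositions. arXiv:2611.18300, 2026.

\bibitem{Kleene} S.\,C.~Kleene. On the interpretation of intuitionistic
number theory. \emph{J. Symbolic Logic} 10 (1945), 109--124.

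\bibitem{Sol} R.\,M.~Solovay. Provability interpretations of modal logic.
\emph{Israel J. Math.} 25 (1976), 287--304.

\bibitem{Med} Yu.\,T.~Medvedev. Finite problems. \emph{Soviet Math. Dokl.}
3 (1962), 227--230.

\bibitem{Plisko} V.\,E.~Plisko. A survey of propositional realizability
logic. \emph{Bull. Symbolic Logic} 15 (2009), 1--42.

\bibitem{VSSCh} N.\,K.~Vereshchagin, D.\,P.~Skvortsov, E.\,Z.~Skvortsova,
A.\,V.~Chernov. Variants of realizability for propositional formulas and the
logic of weak excluded middle. \emph{Proc. Steklov Inst. Math.} 242 (2003),
67--85.

\bibitem{Yankov} V.\,A.~Yankov. The calculus of the weak ``law of excluded
middle''. \emph{Math. USSR Izv.} 2 (1968), 997--1004.

\bibitem{Boolos} G.~Boolos. \emph{The Logic of Provability.} Cambridge
University Press, 1993.

\bibitem{Lob} M.\,H.~L\"ob. Solution of a problem of Leon Henkin.
\emph{J. Symbolic Logic} 20 (1955), 115--118.

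\bibitem{CZ} A.~Chagrov, M.~Zakharyaschev. \emph{Modal Logic.} Oxford
University Press, 1997.

\bibitem{Rose} G.\,F.~Rose. Propositional calculus and realizability.
\emph{Trans. Amer. Math. Soc.} 75 (1953), 1--19.

\bibitem{Nogina} E.~Nogina. On logic of formal provability and explicit
proofs. arXiv:1405.2559, 2014.

\bibitem{MSS} L.\,L.~Maksimova, D.\,P.~Skvortsov, V.\,B.~Shehtman.
Impossibility of finite axiomatization of Medvedev's logic of finite
problems. \emph{Dokl. Akad. Nauk SSSR} 245 (1979), 1051--1054.

\bibitem{BS} U.~Berger, H.~Schwichtenberg. An inverse of the evaluation
functional for typed $\lambda$-calculus. \emph{Proc. LICS 1991}, 203--211.

\end{thebibliography}
\end{document}
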